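\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Pc{{\mathcal P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\begin{document}
\title[Roots of Ehrhart polynomials]{Roots of Ehrhart polynomials of
symmetric edge polytopes of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{
{\bf 2020 Mathematics Subject Classification:}
Primary 52B20; Secondary 05A15, 30C15. \\
\hspace{5.5mm}{\bf Keywords:}
centrally symmetric configuration, symmetric edge polytope,
Gorenstein Fano polytope, Ehrhart polynomial, canonical line.
}
\begin{abstract}
Higashitani, Kummer and Micha{\l}ek conjectured that every root of the
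Ehrhart polynomial of the symmetric edge polytope of a complete
multipartite graph has real part $-1/2$. We give a counterexample with
$12$ vertices and show that almost all complete multipartite graphs are
counterexamples. Moreover, the roots in question are dense in the strip
$-1 \leq \re z \leq 0$. For complete graphs with a matching removed,
we determine the exponent of the size of the matching at which the
conjecture begins to fail.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a connected simple graph on $[N] = \{1,\ldots,N\}$ and put
$d = N-1$. The {\em symmetric edge polytope} $\Pc_G \subset \RR^N$ is the
convex hull of the vectors $\pm({\bf e}_v - {\bf e}_w)$, where $\{v,w\}$
runs over the edges of $G$. Its dimension is $d$. Its
{\em Ehrhart polynomial} $E_G(z)$ and its {\em $\delta$-polynomial}
$\delta_G(\lambda)$ are determined by
\[
E_G(n) = |n\Pc_G \cap \ZZ^N|, \qquad
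\sum_{n \geq 0} E_G(n) \lambda^n = \frac{\delta_G(\lambda)}{(1-\lambda)^{d+1}}.
\]
Ohsugi and Hibi \cite{OH} proved that pulling the center of the centrally
symmetric configuration of a unimodular matrix gives a unimodular
triangulation, and deduced that its toric ring is normal and Gorenstein.
This applies to $\Pc_G$. In particular $E_G(-1-z) = (-1)^d E_G(z)$, so that
the roots of $E_G$ are symmetric about the {\em canonical line} $\re z = -1/2$.

All roots lie on this line when $G$ is a tree, by the ``local Riemann
hypothesis'' for cross polytopes \cite{BCKV}, and when $G$ is complete
(see \cite{MHNOH}). For long odd cycles they do not \cite{OS}.
Let $K_{a_1,\ldots,a_k}$, where $k \geq 2$, be the complete multipartite
graph with parts of sizes $a_1,\ldots,a_k$. Following the computations in
\cite{MHNOH}, Higashitani, Kummer and Micha{\l}ek \cite{HKM} proved that
the roots lie on the canonical line for $K_{2,n}$ and $K_{3,n}$, and proposed
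the following.

\medskip
\noindent
{\bf Conjecture} (\cite{HKM}){\bf .}
{\em If $G$ is a complete multipartite graph, then all roots of $E_G$ lie
on the canonical line.}
\medskip

\noindent
They also conjectured a stronger statement on the interlacing of these
roots. K\"olbl \cite{Kol} confirmed the conjecture for further families
having one large part. Another conjecture on $\Pc_G$, the
$\gamma$-positivity of $\delta_G$, was recently disproved by Ferroni
\cite{Fer}, but that property does hold for complete multipartite graphs
\cite{OT}.

The purpose of this paper is to disprove the above conjecture and to
measure the extent of its failure. In Section $1$ we apply the theorem of
Ohsugi and Hibi to many induced subgraphs at once. Normality turns $E_G$
into a count of lattice points by word length, and the Gorenstein
symmetry then determines that count. As a result, $E_G$ is the Ehrhart
polynomial for the complete graph minus one correction for each part.
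Theorem \ref{twelve} says that $K_{2,2,2,2,2,2}$ is a counterexample.

Sections $2$ and $3$ explain the failure. The corrections coming from small
parts are negligible at a fixed positive integer, but they can dominate
when $-1/2 < \re z < 0$. In Section $2$ we remove $t$ disjoint edges from the
complete graph $K_N$. The conjecture holds for $t \leq c_0\sqrt{N}$
(Theorem \ref{threshold}) and, when $N$ is large, fails for
$t \geq N^{1/2+\varepsilon}$ (Theorem \ref{lines}). The roots arising from
these graphs are dense in the strip $-1 \leq \re z \leq 0$
(Corollary \ref{dense}). Finally, Theorem \ref{small} in Section $3$ gives a
numerical condition on the parts which forces a root close to $0$. It is
satisfied by almost all complete multipartite graphs
(Corollary \ref{almostall}). Our results do not decide the special case of
complete bipartite graphs.

Throughout, $C$ stands for positive absolute constants which may change
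from line to line.

\section{Ehrhart polynomials of complete multipartite graphs}

Let $\Lambda = \{ x \in \ZZ^N \mid x_1 + \cdots + x_N = 0\}$. For
$x \in \Lambda$, let $\|x\|_G$ be the least $n$ for which $x$ is a sum of $n$
vectors $\pm({\bf e}_v - {\bf e}_w)$ with $\{v,w\}$ an edge of $G$.
After one row is deleted, the directed incidence matrix of $G$ is totally
unimodular of rank $d$. Hence, by \cite[Section 2]{OH}, the polytope
$\Pc_G$ is Gorenstein Fano and has a unimodular triangulation on the origin
and the above vectors. Together with Hibi's theorem \cite{Hibi} that
Gorenstein Fano polytopes have symmetric $\delta$-polynomials, this gives

\begin{Proposition}
\label{ohibi}
Let $G$ be a connected graph with $d+1$ vertices. Then $E_G(n)$ is the
number of $x \in \Lambda$ with $\|x\|_G \leq n$, and
\[
\sum_{x \in \Lambda} \lambda^{\|x\|_G} = \frac{\delta_G(\lambda)}{(1-\lambda)^d},
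\qquad
\lambda^d \delta_G(1/\lambda) = \delta_G(\lambda).
\]
\end{Proposition}

For $A \subset [N]$ write $|x|_A = \sum_{v \in A} |x_v|$, and put
$p(x) = |x|_{[N]}/2$.

\begin{Lemma}
\label{norm}
Let $G$ be complete multipartite with parts $V_1,\ldots,V_k$. Then
\[
\|x\|_G = \max \{ p(x), |x|_{V_1}, \ldots, |x|_{V_k} \}.
\]
\end{Lemma}

\begin{proof}
The right side is a norm which equals $1$ on each generator, so it is at
most $\|x\|_G$. For the converse, regard $x$ as consisting of $p = p(x)$
positive and $p$ negative units placed at the vertices. Let $p_\nu$ and
$q_\nu$ be the numbers of positive and negative units in $V_\nu$.

Suppose that $p_\nu + q_\nu \leq p$ for all $\nu$. Call a positive and a
negative unit adjacent if they lie in different parts. A set of positive
units meeting two parts is adjacent to all negative units. A nonempty set
of positive units in $V_\nu$ has $p - q_\nu \geq p_\nu$ neighbors.
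Hall's theorem gives a perfect matching, and so $\|x\|_G \leq p$.

Suppose that $e = p_\nu + q_\nu - p > 0$ for some $\nu$. Outside $V_\nu$ there
are $p_\nu - e$ negative and $q_\nu - e$ positive units. Match all of them
with units in $V_\nu$, and join each of the remaining $e$ pairs by a path of
length $2$. This uses $p_\nu + q_\nu$ generators.
\end{proof}

Write $F_d(z) = E_{K_{d+1}}(z)$. For $1 \leq a \leq d$, put
\[
B_a(j) = \sum_{m > j} \binom{a}{m}\binom{d-a}{2j-m}, \qquad
h_a(\lambda) = \sum_{1 \leq j \leq d/2} \binom{2j}{j} B_a(j)
\lambda^j (1+\lambda)^{d-2j},
\]
and let $R_a(z)$ be the polynomial with
$\sum_{n \geq 0} R_a(n)\lambda^n = h_a(\lambda)/(1-\lambda)^{d+1}$.
Thus $h_1 = 0$ and $h_2 = 2\lambda(1+\lambda)^{d-2}$.

Formulas for $\delta_G$ are known for complete bipartite graphs \cite{HJM}
and for complete multipartite graphs \cite{OT, Kol}. We give a short proof
of the form which we need. The alternating sum in it is modeled on
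Stanley's local $h$-polynomial \cite{Sta}.

\begin{Proposition}
\label{formula}
One has
\begin{equation}
\label{complete}
\delta_{K_{d+1}}(\lambda) = \sum_{0 \leq j \leq d/2} \binom{2j}{j}\binom{d}{2j}
\lambda^j(1+\lambda)^{d-2j}.
\end{equation}
If $G = K_{a_1,\ldots,a_k}$ has $d+1$ vertices, then
$E_G = F_d - \sum_{\nu=1}^k R_{a_\nu}$.
\end{Proposition}

\begin{proof}
Let $H_a$ be obtained from $K_N$ by deleting all edges inside
$[a] \subset [d]$. If $p(x) \leq n$, then at most one part $V_\nu$ of $G$
satisfies $|x|_{V_\nu} > n$. By Proposition \ref{ohibi} and Lemma \ref{norm},
\[
F_d - E_G = \sum_{\nu=1}^k (F_d - E_{H_{a_\nu}}).
\]
It remains to compute $\delta_{H_a}$.

For $U \subset [d]$, let $\delta_U$ be the $\delta$-polynomial for the
subgraph of $H_a$ induced on $U \cup \{N\}$, with $\delta_\emptyset = 1$.
By Lemma \ref{norm}, the word length for this subgraph is the restriction
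of $\|\cdot\| = \|\cdot\|_{H_a}$. For $W \subset [d]$, put
\[
\xi_W(\lambda) = \sum_{U \subset W} (-1-\lambda)^{|W \setminus U|}\delta_U(\lambda).
\]
Proposition \ref{ohibi} gives $\lambda^{|W|}\xi_W(1/\lambda) = \xi_W(\lambda)$.
Writing $S(x) = \{ v \in [d] \mid x_v \neq 0\}$, it also gives
\[
\frac{\xi_W(\lambda)}{(1-\lambda)^{|W|}}
= \sum_{x \in \Lambda,\ S(x) \subset W}
\left( \frac{-2\lambda}{1-\lambda} \right)^{|W \setminus S(x)|} \lambda^{\|x\|}.
\]
Since $\|x\| \geq |S(x)|/2$, each term has order at least $|W|/2$ in
$\lambda$. Equality holds exactly when $x_v = \pm 1$ for all $v \in W$,
$x_N = 0$ and $|W \cap [a]| \leq |W|/2$. By symmetry, $\xi_W$ has no term of
degree greater than $|W|/2$. Hence $\xi_W = \binom{2j}{j}\lambda^j$ if
$|W| = 2j$ and $|W \cap [a]| \leq j$, and $\xi_W = 0$ otherwise.
M\"obius inversion now yields
\[
\delta_{H_a} = \sum_{W \subset [d]} (1+\lambda)^{d-|W|}\xi_W
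= \sum_j \binom{2j}{j}\left( \binom{d}{2j} - B_a(j) \right)
\lambda^j(1+\lambda)^{d-2j}.
\]
The case $a=1$ is (\ref{complete}), and $F_d - E_{H_a} = R_a$ follows.
\end{proof}

\begin{Theorem}
\label{twelve}
For $G = K_{2,2,2,2,2,2}$, the polynomial $E_G$ has a root which does not
lie on the canonical line.
\end{Theorem}

\begin{proof}
Here $d = 11$. By Proposition \ref{formula}, $\delta_G$ is the symmetric
polynomial of degree $11$ whose first six coefficients are
\[
1,\ 109,\ 2917,\ 26793,\ 107892,\ 211932.
\]
Expanding, one obtains $2^8 \cdot 11! \, E_G(z) = (2z+1)\,q((2z+1)^2)$, where
\begin{align*}
q(Y) = {}& 87411\,Y^5 + 8333765\,Y^4 + 219501678\,Y^3 \\
& + 1819237530\,Y^2 + 4596049711\,Y + 3575490705.
\end{align*}
If all roots of $E_G$ were on the canonical line, then all roots of $q$
would be real. Then $(q'/q)' \leq 0$, that is, $(q')^2 \geq q q''$ on $\RR$.
However, the exact values at $Y = -9/5$ are
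\[
q = 2629877.48352, \qquad q' = -9471128.192, \qquad q'' = 1581678101.76,
\]
so that $(q')^2 < 10^{14} < q q''$.
\end{proof}

\section{Complete graphs with a matching removed}

For $N \geq 3$ and $0 \leq t \leq N/2$, let $G(N,t)$ be obtained from $K_N$ by
removing $t$ disjoint edges. It is complete multipartite, and
\[
E_{G(N,t)} = F_d - tR_2.
\]
We begin with the behavior of $F_d$ and $R_2$ for large $d$. The first lemma
is a special case of Ramanujan's master theorem.

\begin{Lemma}
\label{mellin}
Let $h$ and $f$ be polynomials of degree at most $d$ such that
$\sum_{n \geq 0} f(n)\lambda^n = h(\lambda)/(1-\lambda)^{d+1}$. Then
\[
f(z) = -\frac{\sin \pi z}{\pi} \int_0^\infty x^{-z-1}\frac{h(-x)}{(1+x)^{d+1}}\,dx
\]
for $-1 < \re z < 0$. If $h(0) = 0$, this holds for $-1 < \re z < 1$.
\end{Lemma}

\begin{proof}
We may take $h = \lambda^m$, so that $f(z) = \binom{z+d-m}{d}$. The integral
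equals $(-1)^m \Gamma(m-z)\Gamma(d+1-m+z)/d!$, and the reflection formula for
$\Gamma$ gives the assertion.
\end{proof}

\begin{Lemma}
\label{asymptotics}
As $d \to \infty$, locally uniformly on $-1/2 < \re z < 1$,
\[
d^{-2z}F_d(z) \longrightarrow \frac{1}{\Gamma(z+1)^2}, \qquad
d^{1-z}R_2(z) \longrightarrow \frac{2^z}{\Gamma(z)}.
\]
\end{Lemma}

\begin{proof}
The number $F_d(n)$ counts the vectors in $\ZZ^d$ whose positive entries
have sum at most $n$ and whose negative entries have sum at least $-n$.
Sorting them by the numbers $p$ and $q$ of such entries, and using
$\binom{p+q}{p} = \sum_j \binom{p}{j}\binom{q}{j}$, we get
\[
\sum_{d \geq 0} F_d(n) v^d
= \sum_{p,q} \binom{p+q}{p}\binom{n}{p}\binom{n}{q}\frac{v^{p+q}}{(1-v)^{p+q+1}}
= \frac{\sum_j \binom{n}{j}^2 v^{2j}}{(1-v)^{2n+1}}.
\]
This gives the polynomial identity
\[
F_d(z) = \sum_{0 \leq j \leq d/2} \binom{z}{j}^2 \binom{d-2j+2z}{d-2j}.
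\]
Put $\sigma = \re z$. Locally uniformly in $z$, one has
$\binom{z}{j} = O((j+1)^{-\sigma-1})$ and
$m^{-2z}\binom{m+2z}{m} \to 1/\Gamma(2z+1)$. The terms with $j > d/4$
therefore contribute $O(d^{-1}) = o(d^{2\sigma})$. Dominated convergence
applies to the other terms. The first limit follows from Gauss's formula
$\sum_j \binom{z}{j}^2 = \Gamma(2z+1)/\Gamma(z+1)^2$.

By Lemma \ref{mellin}, with $x$ replaced by $1/x$ on $(1,\infty)$,
\[
R_2(z) = \frac{2\sin \pi z}{\pi}\int_0^1
\left( x^{-z} + (-1)^d x^{z+1} \right) \frac{(1-x)^{d-2}}{(1+x)^{d+1}}\,dx.
\]
Substitute $x = \xi/(2d)$. By dominated convergence, the first summand
contributes $(2d)^{z-1}(\Gamma(1-z)+o(1))$ to the integral, and the second
contributes $O(d^{-\sigma-2}) = o(d^{\sigma-1})$. This proves the second limit.
\end{proof}

\begin{Theorem}
\label{lines}
Let $-1/2 < \sigma \leq 0$, and let $t = t(N) \leq N/2$ satisfy
$\log t/\log N \to 1+\sigma$ along a sequence $N \to \infty$. Then every
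$z_0 \neq 0$ with $\re z_0 = \sigma$ is a limit of roots of $E_{G(N,t)}$.
In particular, for each $\varepsilon > 0$ and all large $N$, the conjecture
fails for $G(N,t)$ whenever $N^{1/2+\varepsilon} \leq t \leq N/2$.
\end{Theorem}

\begin{proof}
By Lemma \ref{asymptotics}, on a small closed disc around $z_0$ we can write
$F_d(z)/R_2(z) = d^{z+1}\exp \phi_d(z)$, where the $\phi_d$ are holomorphic and
converge uniformly to a logarithm of $2^{-z}/(z\Gamma(z+1))$. Choose integers
$m_d$ with $2\pi m_d/\log d \to \im z_0$. The functions
\[
z + 1 + \frac{\phi_d(z) - \log t - 2\pi i m_d}{\log d}
\]
converge uniformly to $z - z_0$. By Hurwitz's theorem they have zeros
tending to $z_0$, and $F_d = tR_2$ at these zeros. The last assertion follows
by passing to subsequences on which $\log t/\log N$ converges.
\end{proof}

Taking $t = \lfloor N^{1+\sigma} \rfloor$ for $-1/2 < \sigma < 0$ and using the
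symmetry $z \mapsto -1-z$, we obtain

\begin{Corollary}
\label{dense}
Every point of the strip $-1 \leq \re z \leq 0$ is a limit of roots of the
polynomials $E_G$ with $G$ complete multipartite.
\end{Corollary}

We next show that the exponent $1/2$ in Theorem \ref{lines} is optimal.
Put $u = (1+\lambda)/(1-\lambda)$ and let $P_m$ be the Legendre polynomial of
degree $m$. Since $\lambda/(1-\lambda)^2 = (u^2-1)/4$, formula
(\ref{complete}) and the definition of $R_2$ read
\begin{equation}
\label{legendre}
\sum_{n \geq 0} F_m(n)\lambda^n = \frac{P_m(u)}{1-\lambda}, \qquad
\sum_{n \geq 0} R_2(n)\lambda^n = \frac{u^d - u^{d-2}}{2(1-\lambda)}.
\end{equation}
Multiplying the $n$th coefficient of $P(u)/(1-\lambda)$ by $2n+1$ replaces $P$
by $(u^2-1)P' + uP$. The standard relations for $P_m$ then give Bateman's
recurrence \cite{Bat}
\[
(2m+1)(2z+1)F_m = (m+1)^2F_{m+1} - m^2F_{m-1}.
\]
Write $2z+1 = iy$ and $q_m(y) = i^{-m}\sqrt{2m+1}\,F_m(z)$. Then
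\begin{equation}
\label{jacobi}
y q_m = \tau_{m+1}q_{m+1} + \tau_m q_{m-1}, \qquad
\tau_0 = 0, \quad \tau_m = \frac{m^2}{\sqrt{4m^2-1}} \ \ (m \geq 1).
\end{equation}
Thus the $q_m$ are real orthogonal polynomials. In particular, $q_{d+1}$ has
$d+1$ distinct real roots, at which $q_d$ is nonzero and alternates in sign.

\begin{Lemma}
\label{growth}
If $F_{d+1}(z) = 0$ and $0 \leq n \leq d$, then
\[
\sum_{m=0}^{n} (m+1)|F_m(z)| \leq C(n+1)\,d\,|F_d(z)|.
\]
\end{Lemma}

\begin{proof}
The numbers $\omega_m = \tau_{m+1}^2 - \tau_m^2$ are positive and equal
$m/2 + O(1)$. Put $S_m = \sum_{j=0}^m \omega_j q_j^2$ and
$U_m = S_{m-1} + 2S_m + S_{m+1}$, with $S_{-1} = 0$. Induction using
(\ref{jacobi}) gives the Dombrowski--Fricke identity \cite{DF}
\[
S_m = \tau_{m+1}^2 q_m^2 - \tau_m\tau_{m+1}q_{m-1}q_{m+1}.
\]
Since $2\tau_{m+1}^2/\omega_j = m + O(1)$ for $|j-m| \leq 1$, there is an
absolute constant $\kappa > 0$ such that, for $m \geq 1$,
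\[
U_{m-1} \leq 4S_m \leq 2\tau_{m+1}^2(q_{m-1}^2 + 2q_m^2 + q_{m+1}^2)
\leq (m+\kappa)(U_m - U_{m-1}).
\]
Hence $U_m/(m+\kappa+1)$ is nondecreasing. As $q_{d+1} = 0$, we have
$U_d \leq 4S_d = 4\tau_{d+1}^2q_d^2 \leq Cd^3|F_d(z)|^2$. Consequently
\[
\sum_{m=0}^n (m+1)^2|F_m(z)|^2 \leq CU_n \leq C(n+1)d^2|F_d(z)|^2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{Theorem}
\label{threshold}
There is a constant $c_0 > 0$ such that, if $t \leq c_0\sqrt{N}$, then all
roots of $E_{G(N,t)}$ lie on the canonical line and interlace those of
$E_{K_{N+1}}$.
\end{Theorem}

\begin{proof}
We use the classical expansion
\[
u^d = \sum_m (2m+1)b_mP_m(u), \qquad b_m = \frac{d!}{(d-m)!!\,(d+m+1)!!},
\]
where $0 \leq m \leq d$ and $m \equiv d \pmod 2$. Applying it to $u^d$ and
$u^{d-2}$ in (\ref{legendre}) gives
\[
R_2 = \sum_m \beta_mF_m, \qquad
\beta_m = (2m+1)\,b_m\,\frac{m(m+1)-2d}{2d(d-1)}.
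\]
The first $b_m$ is less than $1/d$, and
$b_{m+2}/b_m = (d-m)/(d+m+3) \leq e^{-m/d}$. Therefore
$b_m \leq Cd^{-1}e^{-m^2/(4d)}$ and
$|\beta_m| \leq C(m+1)d^{-2}e^{-m^2/(8d)}$. If $F_{d+1}(z) = 0$, then
Lemma \ref{growth} and summation by parts give
\[
|R_2(z)| \leq Cd^{-1}|F_d(z)|\sum_{m \geq 0} e^{-m^2/(8d)} \leq Cd^{-1/2}|F_d(z)|.
\]
So, for small $c_0$, the real polynomial $i^{-d}(F_d - tR_2)$ in $y$ has the
sign of $q_d$ at each of the $d+1$ roots of $q_{d+1}$. Since its degree is
$d$, it has exactly one root between any two consecutive ones, and no
other roots.
\end{proof}

\section{Complete multipartite graphs with small parts}

To treat parts of varying sizes, we need estimates for $R_a$ which are
uniform in $a$. For $2 \leq a \leq d/3$ and $\xi > 0$, put
\[
\Psi_{a,d}(\xi) = -\frac{d}{a}\cdot\frac{h_a(-x)}{(1+x)^{d+1}},
\qquad \mbox{where } x = \frac{\xi}{ad}.
\]

\begin{Lemma}
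\label{decay}
One has $|\Psi_{a,d}(\xi)| \leq C\min\{\xi, \xi^{-1/4}\}$.
\end{Lemma}

\begin{proof}
Put $b = d-a$, $c = (1-x)/(1+x)$, $s = 2\sqrt{x}/(1+x)$ and $Z = s\sqrt{ab}$.
Then $c^2+s^2 = 1$ and
\begin{equation}
\label{phi}
\Phi := \frac{h_a(-x)}{(1+x)^d}
= \sum_{j \geq 1} \binom{2j}{j}B_a(j)\left(-\frac{s^2}{4}\right)^j c^{d-2j}.
\end{equation}
It suffices to prove
\begin{equation}
\label{goal}
|\Phi| \leq C\,\frac{a}{d}\min\{Z^2, Z^{-1/2}\}.
\end{equation}
Indeed, if $x \leq 1$, then $2\xi/3 \leq Z^2 \leq 4\xi$. If $x \geq 1$, then
$\xi \geq 1$ and $s^2 \geq 1/x$, so that $Z^{-1/2}/(1+x) \leq C\xi^{-1/4}$.

Since $a^mb^{2j-m} \leq (a/b)(ab)^j$ for $m > j$, we have
$B_a(j) \leq (a/b)(4ab)^j/(2j)!$. Thus the $j$th term of (\ref{phi}) has
absolute value at most
\begin{equation}
\label{majorant}
\frac{a}{b}\cdot\frac{Z^{2j}}{(j!)^2}.
\end{equation}
This proves (\ref{goal}) for $Z \leq 1$.

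Let $Z \geq 1$. Put $\rho = \sqrt{b/a} \geq \sqrt{2}$, $\zeta = \rho e^{i\psi}$ and
$f(w) = (c+iw\zeta)^a(c+iw/\zeta)^b$. Expanding
$1/(\zeta^2-1) = \zeta^{-2} + \zeta^{-4} + \cdots$, one finds
\[
\Phi = \frac{1}{2\pi}\int_0^{2\pi}\frac{I(\psi)}{\zeta^2-1}\,d\psi, \qquad
I(\psi) = \frac{1}{\pi}\int_0^\pi f(s\cos\theta)\,d\theta.
\]
As $|\zeta^2-1|^{-1} \leq 3a/d$, it is enough to bound the mean of $|I(\psi)|$ by
$CZ^{-1/2}$. For real $w$,
\[
a|c+iw\zeta|^2 + b|c+iw/\zeta|^2 = d(c^2+w^2).
\]
The inequality of arithmetic and geometric means gives
$|f(w)| \leq (c^2+w^2)^{d/2}$, which is at most $1$ on $[-s,s]$.

\medskip
\noindent
{\bf Case 1.} $s\rho \geq 1$.

Here $Z = sb/\rho \leq ds^2$. Since
$|f(s\cos\theta)| \leq \exp(-ds^2\sin^2\theta/2)$, we obtain
$|I(\psi)| \leq C(ds^2)^{-1/2} \leq CZ^{-1/2}$.

\medskip
\noindent
{\bf Case 2.} $s\rho < 1$.

Here $c^2 \geq 1/2$. We may assume that $D = 2\sqrt{ab}\,|c\cos\psi|$ is
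nonzero. Differentiation gives $Qf' = Tf$, where
\[
Q(w) = (c+iw\zeta)(c+iw/\zeta), \qquad T(w) = 2ic\sqrt{ab}\cos\psi - d\cdot w.
\]
On $[-s,s]$ we have $|Q| \leq 4$ and $|1/T| \leq 1/D$, and the total
variations of $Q$ and $1/T$ are at most $8$ and $\pi/D$. Integrating
$f = (Q/T)f'$ by parts, we see that the integral of $f$ over any subinterval
of $[-s,s]$ has absolute value at most $C/D$.

Let $0 < \eta \leq 1$. The values of $\theta$ within $\eta$ of $0$ or $\pi$
contribute at most $\eta$ to $|I(\psi)|$. The remaining part of $I(\psi)$ is
the integral of $f(w)/(\pi\sqrt{s^2-w^2})$ over $|w| \leq s\cos\eta$. The
weight is monotone on each half of this interval and is at most
$C/(s\eta)$. By another integration by parts, this part is at most
$C/(Ds\eta)$ in absolute value. Take $\eta = (Ds)^{-1/2}$ if $Ds \geq 1$, and
use $|I(\psi)| \leq 1$ otherwise. In either event
\[
|I(\psi)| \leq C(Ds)^{-1/2} \leq CZ^{-1/2}|\cos\psi|^{-1/2}.
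\]
Since $|\cos\psi|^{-1/2}$ is integrable, (\ref{goal}) follows.
\end{proof}

\begin{Lemma}
\label{factor}
For $2 \leq a \leq d/3$ and $|z| \leq 1/5$, one has
\[
R_a(z) = z\,d^{2z}(a/d)^{1+z}g_{a,d}(z),
\]
where $g_{a,d}$ is holomorphic and $|g_{a,d}(z)| \leq C$. Moreover, there is an
absolute constant $\varepsilon_0 > 0$ such that $g_{a,d}(0) \geq 1/8$ whenever
$a \leq \varepsilon_0 d$.
\end{Lemma}

\begin{proof}
By Lemma \ref{mellin}, the identity holds with
\[
g_{a,d}(z) = \frac{\sin\pi z}{\pi z}\int_0^\infty \xi^{-z-1}\Psi_{a,d}(\xi)\,d\xi,
\]
and Lemma \ref{decay} gives the bound.

If the last assertion fails, there is a sequence of pairs $(a,d)$ with
$a/d \to 0$ and $g_{a,d}(0) < 1/8$. We may assume that $a \to \infty$ or that
$a$ is constant. For fixed $j \geq 1$,
\[
\frac{d}{a}\cdot\frac{B_a(j)}{(ad)^j} = \frac{1}{a^{j+1}(j-1)!}\binom{a}{j+1} + o(1).
\]
The majorant (\ref{majorant}) allows us to pass to the limit termwise in
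$\Psi_{a,d}(\xi)$. Lemma \ref{decay} allows us to do so under the integral
sign in $g_{a,d}(0)$.

If $a \to \infty$, then $\Psi_{a,d}(\xi)$ tends to
\[
\sum_{j \geq 1}(-1)^{j-1}\binom{2j}{j}\frac{\xi^j}{(j+1)!\,(j-1)!} = J_1(2\sqrt{\xi})^2,
\]
where $J_1$ is the Bessel function. Hence
$g_{a,d}(0) \to 2\int_0^\infty J_1(v)^2\,dv/v = 1$.

If $a$ is constant, then $\Psi_{a,d}(\xi)$ tends to
\[
\frac{e^{-2\xi/a}}{a}\sum_{j \geq 1}(-1)^{j-1}\binom{2j}{j}\binom{a}{j+1}
\frac{(\xi/a)^j}{(j-1)!}.
\]
Recall that $\binom{a}{j+1} = \sum_{m<a}\binom{m}{j}$ and that
$2^{-j}\binom{2j}{j}$ is the mean of $(1-\cos\theta)^j$ over $[0,\pi]$.
Hence $g_{a,d}(0)$ tends to
\[
\frac{1}{a}\sum_{j \geq 1}\frac{(-1)^{j-1}}{2^j}\binom{2j}{j}\binom{a}{j+1}
= \frac{1}{a}\sum_{m=1}^{a-1}\left(1 - \frac{1}{\pi}\int_0^\pi\cos^m\theta\,d\theta\right),
\]
which is at least $(a-1)/(2a) \geq 1/4$. Both cases contradict
$g_{a,d}(0) < 1/8$.
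\end{proof}

Let $G = K_{a_1,\ldots,a_k}$ have $d+1$ vertices and at least one part of size
greater than $1$. Put $\alpha_\nu = a_\nu/d$ and
\[
L(G) = \max_{a_\nu \geq 2}\log\frac{1}{\alpha_\nu}, \qquad
M(G) = \sum_{a_\nu \geq 2}\alpha_\nu(\log\alpha_\nu)^2.
\]

\begin{Theorem}
\label{small}
There is an absolute constant $C_0$ with the following property. Suppose
that $a_\nu \leq d/3$ for all $\nu$, that $0 < r \leq 1/5$, and that
\[
M(G) > C_0\,L(G)/r^3.
\]
Then $E_G$ has a root with $|z| \leq r$. In particular, the conjecture fails
for $G$.
\end{Theorem}

\begin{proof}
Write $L = L(G)$ and $M = M(G)$. Note that $L > 1$ and
$\sum_\nu \alpha_\nu \leq 2$. By Proposition \ref{formula} and Lemma \ref{factor},
on the disc $|z| \leq 1/5$,
\[
f(z) := d^{-2z}E_G(z)
= d^{-2z}F_d(z) - z\sum_{a_\nu \geq 2}\alpha_\nu^{1+z}g_{a_\nu,d}(z).
\]
The functions $d^{-2z}F_d(z)$ and $g_{a_\nu,d}(z)$ are uniformly bounded there,
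by Lemmas \ref{asymptotics} and \ref{factor}. Hence $\log|f(z)| \leq CL$.
Write $f = 1 + f_1z + f_2z^2 + \cdots$. Cauchy's estimates for those bounded
functions give
\[
f_1 = O(1), \qquad f_2 = O(L), \qquad
f_3 = -\frac{1}{2}\sum_{a_\nu \geq 2}\alpha_\nu(\log\alpha_\nu)^2g_{a_\nu,d}(0) + O(L),
\]
with absolute implied constants. The parts with $\alpha_\nu > \varepsilon_0$
contribute $O(1)$ both to this sum and to $M$. Therefore
$|f_3| \geq M/16 - CL$.

Suppose that $f$ has no root in $|z| \leq r$. Then $\log f$ is holomorphic on
this disc, vanishes at $0$, and has real part at most $CL$. By
Carath\'eodory's inequality, its coefficient of $z^3$ has absolute value at
most $2CL/r^3$. This coefficient is $f_3 - f_1f_2 + f_1^3/3 = f_3 + O(L)$.
Thus $M \leq CL/r^3$, which contradicts the hypothesis if $C_0$ is large enough.
\end{proof}

\begin{Corollary}
\label{turan}
There is an integer $k_0$ such that the conjecture fails for every complete
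multipartite graph with $k \geq k_0$ parts whose sizes are at least $2$ and
differ by at most $1$.
\end{Corollary}

\begin{proof}
One has $1/(2k) \leq \alpha_\nu \leq 2/k$. For $k \geq 6$ it follows that
$a_\nu \leq d/3$, $L(G) \leq \log 2k$ and $M(G) \geq (\log(k/2))^2$.
\end{proof}

\begin{Corollary}
\label{almostall}
Among the isomorphism classes of complete multipartite graphs $G$ with $N$
vertices, the proportion for which $E_G$ has a root with
\[
|z| \leq C(\log N)^{-1/3}
\]
tends to $1$ as $N \to \infty$. In particular, the conjecture fails for almost
all complete multipartite graphs.
\end{Corollary}

\begin{proof}
These classes correspond to the partitions of $N$ with at least two parts.
By a theorem of Erd\H{o}s and Lehner \cite{EL}, almost all partitions of $N$
have at most $\sqrt{N}\log N$ parts. By conjugation, almost all of them also
have largest part at most $\sqrt{N}\log N$. For such a partition only $o(N)$
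vertices lie in parts of size $1$, and so
$M(G) \geq (1/4 - o(1))(\log N)^2$. Since $L(G) \leq \log N$,
Theorem \ref{small} applies.
\end{proof}

Our counterexamples rely on having several small parts, and the roots
which we construct accumulate only in the strip of Corollary \ref{dense}.
This leaves two questions.

\begin{Question}
{\em
Do all roots of $E_G$ lie on the canonical line when $G$ is complete
bipartite?
}
\end{Question}

\begin{Question}
{\em
Do all roots of $E_G$ satisfy $-1 < \re z < 0$ when $G$ is complete
multipartite?
}
\end{Question}

\end{document}
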